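\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\NDISJ}{\mathrm{NDISJ}}
\newcommand{\Search}{\mathrm{SEARCH}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf A Short Proof of the Strong Direct Product Theorem\\ for Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klauck's strong direct product theorem says that a randomized protocol which spends a small constant fraction of $kn$ bits on $k$ Disjointness instances of size $n$ answers all of them correctly with probability only $2^{-\Omega(k)}$. We give a short, self-contained proof, valid for all $n$ and $k$ and with explicit constants. It treats all instances at once and does not assume the lower bound for a single instance. It needs no linear programming, induction or information theory.

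The same argument gives Klauck's bounds for finding intersections and for AM-protocols with limited ambiguity.

The proof has two steps. H\"older's inequality turns the two-way problem into a question about a single message, and a second moment computation answers that question.
\end{abstract}

\section{Introduction}

\subsection{Direct product theorems}

Suppose that a problem is hard, and that we must solve $k$ instances of it with much less than $k$ times the resources that one instance requires. A \emph{strong direct product theorem} (SDPT) asserts that we then succeed with probability exponentially small in $k$. Such statements can fail \cite{shaltiel}, so they have to be proved for the model or the problem at hand.

Our subject is Disjointness in two-party communication complexity. Alice and Bob hold subsets $x$ and $y$ of an $n$-element universe. We set $\NDISJ_n(x,y)=1$ if the sets intersect and $\NDISJ_n(x,y)=0$ otherwise; $\DISJ_n$ is the negation. One instance requires $\Omega(n)$ bits of randomized communication \cite{ks,razborov,bjks}. For $k$ instances, exponentially small success was first shown for communication of order $k\sqrt n$ \cite{ksw,bpsw}. Klauck \cite{klauck} then reached the optimal order $kn$. In Section~\ref{sec:dpt} we prove his theorem in the following form.

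\begin{quote}
{\bf SDPT for Disjointness:}\\
For all $n,k\geq1$, a randomized protocol that exchanges at most $kn/4000$ bits solves $k$ instances of $\NDISJ_n$ with worst-case success probability at most $2^{-0.03k}$.
\end{quote}

Complementing the outputs gives the same statement for $\DISJ_n$. We have not optimized the constants.

The earlier proofs known to us all combine a lower bound for one instance with a mechanism for using it repeatedly. Klauck passes through two reductions to a search problem and constructs a dual solution to a linear program. He verifies this solution by an induction whose steps invoke a strengthened form of Razborov's lemma \cite{razborov}. Jain \cite{jain} gave what is, to our knowledge, the simplest self-contained proof so far. He selects instances one by one, conditions on success in those already selected, and uses the chain rule for relative entropy. A separate adaptation of Razborov's argument then handles the selected instance. The theorem also follows from the general direct product theorems of Jain and Yao \cite{jainyao} for the smooth rectangle bound and of Suruga \cite{suruga} for information complexity, together with the corresponding lower bound for one instance.

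The proof given here has no such division, and it is the same for $k=1$ as for large $k$. It compares the behavior of the protocol on two input distributions for each possible output. Summing the comparisons shows that a successful protocol would have output probabilities adding up to more than~$1$. The only tools are convexity, H\"older's inequality and Hoeffding's estimate for the binomial distribution.

\subsection{Applications}

Klauck's route establishes two bounds for search problems on the way to the SDPT. We recover both in Section~\ref{sec:applications}. In Section~\ref{sec:ambiguity} we obtain his extension to AM-protocols with limited ambiguity. His communication-space tradeoffs and his three-party lower bound use the SDPT as a black box, and we do not repeat their derivations.

\subsection{Related Techniques}

Several ingredients of the proof are borrowed. The input distribution, with one hidden special position in each instance, is Razborov's \cite{razborov}, in the variant used by Jain \cite{jain}. Changing one player's input at a time and combining the two changes by the rectangle property is the idea behind both \cite{razborov} and the cut-and-paste argument of Bar-Yossef et al.\ \cite{bjks}.

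Our sampling lemma expresses the familiar principle that a short message says little about a random sample of input bits. This principle appears in work of Nisan and Zuckerman \cite{nz}. Ben-Aroya, Regev and de Wolf \cite{brw} derived a version of it from hypercontractivity and used it for the \emph{one-way} SDPT for Disjointness. Computing a second moment through two independent copies is standard in hypothesis testing \cite{is}. Xu \cite{xu} recently used independent copies of the inputs to prove a direct product theorem without selecting coordinates. That theorem concerns product distributions, under which Disjointness needs only about $\sqrt n$ bits \cite{bfs}.

Our contribution is the observation that a second moment bound for one message already suffices for \emph{two-way} protocols, through inequality (\ref{eq:holder}) below and a weighted sum over all outputs.

\section{Preliminaries}

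We work with public coin protocols and any number of rounds; see \cite{kn} for background. Communication is measured in the worst case. The success probability is the minimum, over all inputs, of the probability of a correct output. As in \cite{klauck}, the players produce a common output. Once the coins are fixed, a protocol with communication $c$ therefore partitions the input pairs into at most $2^c$ rectangles $A\times B$, each labeled with an output. We use nothing else about protocols.

The problem $\NDISJ_n^{(k)}$ asks for the vector in $\{0,1\}^k$ of the values of $\NDISJ_n$ on $k$ input pairs. We place the instances on disjoint universes, called \emph{blocks}, so that each player's input is one subset of the union of the blocks. The number of ones in $z\in\{0,1\}^k$ is written $|z|$.

\begin{fact}[Hoeffding \cite{hoeffding}]\label{fact:hoeffding}
If $Z$ is a sum of $m$ independent $\{0,1\}$-valued random variables, then $\E e^{\lambda(Z-\E Z)}\leq e^{\lambda^2m/8}$ for every real $\lambda$.
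\end{fact}

\section{The Direct Product Theorem}\label{sec:dpt}

We first state the main lemma and deduce the theorem from it. The lemma is proved in Sections~\ref{sec:comparison} and~\ref{sec:sampling}.

\subsection{Setting Up the Problem}

Take $k$ blocks of size $2m-1$. Any further positions in the instances are left out of both players' sets.

\begin{definition}
A \emph{frame} $\omega$ splits each block $i$ into two sets $U_i,V_i$ of size $m-1$ and one special position $t_i$. We define the following distributions of $(\omega,x,y)$, where $z\in\{0,1\}^k$.
\begin{enumerate}
\item Under $\mu$ the frame is uniform. Given the frame, $x$ and $y$ are independent, uniformly random subsets of $\bigcup_i(U_i\cup\{t_i\})$ and $\bigcup_i(V_i\cup\{t_i\})$, respectively.
\item $\nu_z$ is $\mu$ conditioned on $t_i\in x\cap y$ for all $i$ with $z_i=1$.
\item $\mu_z$ is $\nu_z$ conditioned on $t_i\notin x\cup y$ for all $i$ with $z_i=0$.
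\end{enumerate}
\end{definition}

Under each of these distributions the frame is uniform, and $x$ and $y$ are independent given the frame. The event defining $\nu_z$ has probability $4^{-|z|}$ under $\mu$. On inputs from $\mu_z$ the correct answer to $\NDISJ^{(k)}$ is always $z$.

\begin{lemma}[Main]\label{lem:main}
Consider a randomized protocol with communication $c$ and outputs in $\{0,1\}^k$. Let $p_z$ be the probability that it outputs $z$ on an input drawn from $\mu_z$. Then for every real $r\geq2$,
\[
\sum_{z\in\{0,1\}^k}4^{-|z|}\,p_z^3\;\leq\;2^{6rk/m+4c/r}.
\]
\end{lemma}

\begin{theorem}[SDPT for $\NDISJ_n$]\label{th:sdpt}
Let $n,k\geq1$. If a randomized protocol for $\NDISJ_n^{(k)}$ has communication $c\leq kn/4000$, then its success probability $\sigma$ is at most $2^{-0.03k}$.
\end{theorem}

\begin{proof}
Let $m=\lceil n/2\rceil$, so that $c\leq km/2000$. We have $p_z\geq\sigma$ for all $z$.

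If $m\geq80$, apply Lemma~\ref{lem:main} with $r=m/40$. Since $\sum_z4^{-|z|}=(5/4)^k$, we get
\[
(5/4)^k\sigma^3\leq 2^{0.15k+0.08k}.
\]
As $5/4>2^{0.32}$, this gives $\sigma^3\leq2^{-0.09k}$.

If $m<80$, then $c<k/2$. For each value of the coins at most $2^c$ outputs can occur, so $2^k\sigma\leq\sum_zp_z\leq2^c$ and $\sigma\leq2^{-k/2}$.
\end{proof}

\subsection{Our Approach}

We will show that a cheap protocol which outputs $z$ under $\mu_z$ must also do so fairly often under $\nu_z$. It cannot do this for every $z$, because $\mu\geq4^{-|z|}\nu_z$ for all $z$, and these weights add up to $(5/4)^k$.

To get from $\mu_z$ to $\nu_z$, both players rerandomize their bits at the special positions of the blocks with $z_i=0$. If only Alice does so, the protocol barely notices. Bob's input does not reveal which of the $m$ positions outside $V_i$ is special, and Alice cannot say much about all the candidates. The same holds if only Bob does so. On a rectangle, the likelihood ratio for the two changes together is the product of the ratios for the separate changes, and H\"older's inequality controls this product.

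\subsection{Comparing the Distributions}\label{sec:comparison}

The statement about a change by one player is the following. The partition in it can be read as a message of $c$ bits about $w$.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $G_1,\ldots,G_s$ be disjoint $m$-element subsets of a finite set $G$. Form $T$ by choosing one element from each $G_i$, uniformly and independently. Let $w$ be a uniformly random subset of $G$, and let $\mathcal P$ be a partition of the power set of $G$ into at most $2^c$ nonempty classes. Then for every real $r\geq2$,
\[
\E_T\sum_{A\in\mathcal P}\frac{\Pr_w[w\in A\mid w\cap T=\emptyset]^2}{\Pr_w[w\in A]}\;\leq\;2^{3rs/m+2c/r}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Since $u\mapsto u^3$ is convex for $u\geq0$, we may assume that the protocol is deterministic. Let $q_z$ be the probability that it outputs $z$ under $\nu_z$. Then
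\begin{equation}\label{eq:sum}
\sum_z4^{-|z|}q_z\;\leq\;\sum_z\Pr_\mu[\text{the output is }z]\;=\;1 .
\end{equation}
So it suffices to prove $p_z^3\leq M^2q_z$ for each $z$, where $M=2^{3rk/m+2c/r}$.

Fix $z$. For a frame $\omega$ and a rectangle $R=A\times B$ of the protocol, put
\[
a=\Pr_{\mu_z}[x\in A\mid\omega],\quad
\bar a=\Pr_{\nu_z}[x\in A\mid\omega],\quad
b=\Pr_{\mu_z}[y\in B\mid\omega],\quad
\bar b=\Pr_{\nu_z}[y\in B\mid\omega].
\]
If $\bar a=0$ then $a=0$, and likewise for $b$; we read $0/0$ as $0$. By independence given the frame, $p_z=\E_\omega\sum ab$ and $q_z=\E_\omega\sum\bar a\bar b$, where both sums range over the rectangles labeled $z$. Now $ab$ is the geometric mean of $\bar a\bar b$, $\;a^2b/\bar a$ and $ab^2/\bar b$. H\"older's inequality with exponents $3,3,3$ gives
\begin{equation}\label{eq:holder}
p_z^3\;\leq\;q_z\cdot\Bigl(\E_\omega\sum_R\frac{a^2b}{\bar a}\Bigr)\cdot\Bigl(\E_\omega\sum_R\frac{ab^2}{\bar b}\Bigr),
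\end{equation}
where we have extended the last two sums to all rectangles. By symmetry it remains to bound the first bracket by $M$.

By the definition of $b$, that bracket is the expectation of
\begin{equation}\label{eq:oneway}
\sum_{R=A\times B:\ y\in B}\frac{a^2}{\bar a}
\end{equation}
when $(\omega,y)$ is drawn from $\mu_z$. Condition on $y$, on all the $V_i$, and on the $t_i$ with $z_i=1$. This fixes the sets $G_i=U_i\cup\{t_i\}$, which are the complements of the $V_i$ in their blocks. Under $\mu_z$, the distribution of $y$ given the frame depends only on the $V_i$ and on the $t_i$ with $z_i=1$. Hence the remaining special positions, which form the set $T=\{t_i:z_i=0\}$, are still independent and uniform in their sets $G_i$.

Given the frame, Alice's input under $\nu_z$ is the fixed set $\{t_i:z_i=1\}$ together with a uniformly random subset $w$ of the fixed set
\[
G=\bigcup_{i:\,z_i=0}G_i\;\cup\bigcup_{i:\,z_i=1}U_i .
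\]
Under $\mu_z$ it is the same, with $w$ conditioned on $w\cap T=\emptyset$. Finally, the sets $A$ occurring in (\ref{eq:oneway}) partition Alice's inputs, and hence the values of $w$, into at most $2^c$ classes. Lemma~\ref{lem:sampling} with $s=k-|z|\leq k$ thus bounds the conditional expectation of (\ref{eq:oneway}) by $M$.
\end{proof}

\subsection{The Sampling Lemma}\label{sec:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Fix a class $A$ and write $\alpha_A=\Pr[w\in A]$. Let $w'$ be an independent copy of $w$, and let $Z_i$ count the elements of $G_i$ that lie in neither $w$ nor $w'$. The $Z_i$ are independent and binomial with parameters $m$ and $1/4$. Put $W=\prod_i(4Z_i/m)$.

For fixed $T$, the set $w$ avoids $T$ with probability $2^{-s}$. For fixed $w$ and $w'$, the set $T$ avoids both with probability $\prod_i(Z_i/m)$. Together with H\"older's inequality this gives
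\begin{align*}
\E_T\Pr_w[w\in A\mid w\cap T=\emptyset]^2
&=4^s\Pr[\,w,w'\in A\text{ and }(w\cup w')\cap T=\emptyset\,]\\
&=\E\bigl[\mathbf 1_A(w)\mathbf 1_A(w')\,W\bigr]
\;\leq\;\alpha_A^{2-2/r}\,(\E W^r)^{1/r}.
\end{align*}
Using $u\leq e^{u-1}$ and then Fact~\ref{fact:hoeffding} with $\lambda=4r/m$, we find
\[
\E W^r\;\leq\;\prod_{i=1}^s\E e^{(4r/m)(Z_i-m/4)}\;\leq\;e^{2r^2s/m}\;\leq\;2^{3r^2s/m}.
\]
So the left side in the lemma is at most $2^{3rs/m}\sum_A\alpha_A^{1-2/r}$. The $\alpha_A$ sum to $1$, so by concavity
\begin{equation}\label{eq:concave}
\sum_{A\in\mathcal P}\alpha_A^{1-2/r}\;\leq\;|\mathcal P|^{2/r}\;\leq\;2^{2c/r},
\end{equation}
and the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{th:sdpt}.

\section{Applications}\label{sec:applications}

Klauck \cite{klauck} considers two search problems. In $\Search_n^{(k)}$ the players must name a common element in each of $k$ instances of size $n$, or report that the instance has none. A solution determines the value of $\NDISJ_n^{(k)}$, so Theorem~\ref{th:sdpt} holds for this problem with the same constants. This is Theorem~2 of \cite{klauck}.

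In $\Search_{\binom Nk}$ the players hold subsets of a single $N$-element universe. They must name $k$ distinct common elements whenever that many exist. The next statement is Lemma~1 of \cite{klauck}, with explicit constants.

\begin{theorem}
Let $1\leq k\leq N/3200$. If a randomized protocol for $\Search_{\binom Nk}$ has communication $c\leq N/10^5$, then its success probability $\sigma$ is at most $2^{-k/8}$.
\end{theorem}

\begin{proof}
Let $m=\lfloor N/(16k)\rfloor$, so that $m\geq200$ and $m\geq N/(32k)$. Place $8k$ blocks of size $2m-1$ in the universe. Change the output of the protocol to the vector in $\{0,1\}^{8k}$ that marks the blocks containing a named element.

If $|z|=k$, then inputs from $\mu_z$ have exactly $k$ common elements, one in each block with $z_i=1$. Hence $p_z\geq\sigma$ for these $z$, and there are $\binom{8k}{k}\geq8^k$ of them. Lemma~\ref{lem:main}, with $8k$ blocks and $r=m/100$, yields
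\[
8^k\,4^{-k}\sigma^3\;\leq\;2^{0.48k+400c/m}\;\leq\;2^{0.608k}.
\]
Thus $\sigma^3\leq2^{-0.392k}\leq2^{-3k/8}$.
\end{proof}

\section{Limited Ambiguity}\label{sec:ambiguity}

The proof tolerates some overlap between rectangles. An AM-protocol with communication $c$ and ambiguity $\tau\geq1$ uses public coins to select a family of at most $2^c$ labeled rectangles, in which no input lies in more than $\tau$ members. To succeed on an input, it must at least cover that input by a rectangle with the correct label. This is the only requirement that we need.

\begin{theorem}
If an AM-protocol for $\NDISJ_n^{(k)}$ has ambiguity $\tau$ and communication $c\leq kn/4000$, then its success probability $\sigma$ is at most $\tau\cdot2^{-0.03k}$.
\end{theorem}

\begin{proof}
For a fixed family, redefine $p_z$ and $q_z$ as the sums of $\mu_z(R)$ and of $\nu_z(R)$ over the rectangles $R$ labeled $z$. Averaged over the coins, $p_z$ is at least $\sigma$.

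The proof of Lemma~\ref{lem:main} used the partition property in two places. In (\ref{eq:sum}) the bound becomes $\sum_R\mu(R)\leq\tau$. In (\ref{eq:concave}) the $\alpha_A$ now sum to at most $\tau$, so the bound grows by a factor of at most $\tau^{1-2/r}\leq\tau$. Each bracket in (\ref{eq:holder}) is therefore at most $\tau M$, and Lemma~\ref{lem:main} holds with an extra factor $\tau^3$ on the right.

For $m\geq80$ the calculation in Theorem~\ref{th:sdpt} now gives $\sigma^3\leq\tau^3\,2^{-0.09k}$. For $m<80$ we still have $\sum_zp_z\leq2^c$, and so $\sigma\leq2^{-k/2}$.
\end{proof}

With $\tau=2^{k/100}$ the success probability is at most $2^{-k/50}$, which gives Theorem~11 of \cite{klauck}.

\end{document}
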